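\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\To}{\Rightarrow}
\newcommand{\Fat}{\mathrm{F_{at}}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\pr}[1]{\lfloor #1\rfloor}
\newcommand{\tr}[1]{\overline{#1}}
\newcommand{\Ctx}{\mathtt{C}}

\title{Deciding Atomic Polymorphism without Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pistone and Tranchini proved that type-checking is decidable in Curry-style
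atomic System F, by reducing it to a purpose-built variant of second-order
unification. We give a short proof that uses no unification. Since atomic
instantiation preserves the size of a type, any derivation can be pruned
according to a small set of sizes. This leaves a derivation of exponential size,
which can be found by exhaustive search. We also give a short proof of their
second theorem, the undecidability of contextual equivalence, directly from the
undecidability of the theory of partial orders.
\end{abstract}

\section{Introduction}

A program of Curry-style System F is a bare $\lambda$-term. To check it against
a type one has to guess the types of its subterms, the places where quantifiers
are introduced and eliminated, and the types with which they are instantiated.
No algorithm can do this \cite{Wells}, even if only quantifier-free instances
are allowed \cite{FS}.

\subparagraph*{Atomic Polymorphism}
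System $\Fat$ \cite{FF} allows a quantifier to be instantiated only with a type
variable. The main theorem of Pistone and Tranchini \cite{PT} is that this
restriction makes type-checking decidable. Their proof translates a typing
problem into a unification problem with three sorts of unknowns. It then
excludes cyclic problems by first-order unification, eliminates the arrows from
the acyclic ones, and solves what remains by a bounded search. They also prove
that contextual equivalence in $\Fat$ is undecidable.

\paragraph*{Contributions}
We consider the following problems for $\Fat$.
\begin{center}
\begin{tabular}{ll}
Type-checking (TC): & decide from $\Gamma,t,A$ whether $\Gamma\vdash t:A$.\\
Typability (T): & decide from $\Gamma,t$ whether $\Gamma\vdash t:A$ for some $A$.\\
Type inhabitation (TI): & decide from $A$ whether $\vdash t:A$ for some $t$.\\
Contextual equivalence (CE): & decide whether two closed terms of a given\\
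 & type yield the same result in every context.
\end{tabular}
\end{center}
Our main contribution is an elementary proof that (TC), and hence (T), is
decidable (Theorem~\ref{thm:tc}). The input is arbitrary: terms need not be
normal, and types may have any rank and may contain vacuous quantifiers. The
proof relies on no earlier result, and it places (TC) in $\mathsf{NEXPTIME}$.
We then reprove the undecidability of (CE), for both boolean and numerical
observations (Theorem~\ref{thm:ce}). We do not revisit the results of \cite{PT}
on free theorems and numerical functions.

\paragraph*{Plan of the paper}
Section~\ref{sec:pre} fixes the syntax. Section~\ref{sec:tc} is independent of
the two sections that follow it.

\subparagraph*{Type-Checking and Typability}
A derivation for $t$ introduces or eliminates an arrow only once for each
abstraction or application in $t$. In Section~\ref{sec:tc} we record the
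\emph{sizes} of these arrow types and of the subformulas of the input. We then
discard every arrow type and every vacuous quantifier of any other size. What
is left is still a derivation. Its types are small, because a recorded size can
occur only once along a branch of a type.

\subparagraph*{Type Inhabitation and Contextual Equivalence}
In Section~\ref{sec:ti} we encode the order relation of a poset by the type
$X\To Y$. In Section~\ref{sec:ce} we use this encoding to show that one cannot
decide whether the two constant functions of type $A\To\Bool$ are equivalent.

\section{System $\Fat$}\label{sec:pre}

Types are generated by $A,B::=X\mid A\To B\mid\forall X.A$ and are identified up
to renaming of bound variables. Substitution avoids capture. An environment
$\Gamma$ assigns types to finitely many term variables. Curry-style $\Fat$ types
pure $\lambda$-terms by the rules of Fig.~\ref{fig:rules}.

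\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\linewidth}
\[
\frac{\Gamma(x)=A}{\Gamma\vdash x:A}\,\mathrm{Var}
\qquad
\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:A\To B}\,\mathrm{Abs}
\qquad
\frac{\Gamma\vdash t:A\To B\quad\Gamma\vdash u:A}{\Gamma\vdash tu:B}\,\mathrm{Appl}
\]
\[
\frac{\Gamma\vdash t:A\quad X\notin\FV(\Gamma)}{\Gamma\vdash t:\forall X.A}\,\forall\mathrm I
\qquad
\frac{\Gamma\vdash t:\forall X.A}{\Gamma\vdash t:A[Y/X]}\,\forall\mathrm E
\]
\end{minipage}}
\caption{Curry-style $\Fat$. In $\forall$E, the witness $Y$ is a type variable.}
\label{fig:rules}
\end{figure}

The \emph{size} of a type is the number of nodes in its syntax tree:
\[
\sz X=1,\qquad \sz{A\To B}=\sz A+\sz B+1,\qquad \sz{\forall X.A}=\sz A+1.
\]
The decidability proof rests on the identity $\sz{A[Y/X]}=\sz A$.

Sections~\ref{sec:ti} and~\ref{sec:ce} also use Church-style terms. These record
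a derivation by annotating bound variables and by writing $\Lambda X.t$ for
$\forall$I and $tY$ for $\forall$E. They are terms of System F, so they have
$\beta$-normal forms of the same type \cite{GLT}. Reduction keeps witnesses
atomic, so these normal forms belong to $\Fat$.

\section{Typability and Type-checking}\label{sec:tc}

The search for a derivation is infinite for two reasons. First, a derivation may
contain arbitrarily large types: in deriving
$z:Z\vdash(\lambda x.z)(\lambda y.y):Z$ one can give $y$ any type. Second, the
quantifier rules can be applied any number of times to the same term. We deal
with these in turn.

\subparagraph*{Pruning Types}
Fix a finite set $S\subseteq\mathbb N$ and a type variable $\star$.

\begin{definition}
The \emph{pruning} $\pr A$ of a type $A$ not containing $\star$ is given by
\begin{align*}
\pr X&=X,\\
\pr{B\To C}&=
\begin{cases}
\pr B\To\pr C&\text{if }\sz{B\To C}\in S,\\
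\star&\text{otherwise,}
\end{cases}\\
\pr{\forall X.B}&=
\begin{cases}
\forall X.\pr B&\text{if }\sz{\forall X.B}\in S\text{ or }X\in\FV(\pr B),\\
\pr B&\text{otherwise.}
\end{cases}
\end{align*}
\end{definition}

Bound variables are always chosen different from $\star$. Their names play no
other role in the definition.

\begin{lemma}\label{lem:prune}
For every type $A$ not containing $\star$:
\begin{enumerate}[i.]
\item $\FV(\pr A)\subseteq\FV(A)\cup\{\star\}$, and $\pr A=A$ if the size of
every subformula of $A$ is in $S$;
\item $\pr{A[Y/X]}=\pr A[Y/X]$ for all variables $X,Y\neq\star$;
\item $\sz{\pr A}<3\cdot2^{\#S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each claim is proved by induction on $A$, and i.\ is immediate.

For ii.\ it suffices to see that the same clause of the definition applies to
$A$ and to $A[Y/X]$. The tests on sizes agree because $\sz{A[Y/X]}=\sz A$. If
$A=\forall W.B$, with $W\notin\{X,Y\}$, the tests on free variables agree too,
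because $W$ is free in $\pr B$ iff it is free in $\pr B[Y/X]=\pr{B[Y/X]}$.

For iii.\ put $m(A)=\sz{\pr A}+\#\FV(\pr A)$, and let $k(A)$ be the number of
elements of $S$ that are at most $\sz A$. We show that
$m(A)\le3\cdot2^{k(A)}-1$.
\begin{itemize}
\item If $A$ is a variable, or an arrow type with $\sz A\notin S$, then
$m(A)=2$.
\item If $A$ is not a variable and $\sz A\in S$, then $k(B)\le k(A)-1$ for its
one or two immediate subformulas $B$. Hence
$m(A)\le1+2(3\cdot2^{k(A)-1}-1)=3\cdot2^{k(A)}-1$.
\item If $A=\forall X.B$ and $\sz A\notin S$, then either the quantifier is
dropped, or it adds one node and removes one free variable. In both cases
$m(A)=m(B)$, and $k(B)\le k(A)$.\qedhere
\end{itemize}
\end{proof}

\subparagraph*{Pruning Derivations}
Given $\Gamma,t,A$, let $n$ be the number of nodes of $t$ plus the sizes of $A$
and of the types in $\Gamma$. Put $N=3\cdot2^n$. Call a derivation \emph{small}
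if all its types have size less than $N$.

\begin{lemma}\label{lem:small}
If $\Gamma\vdash t:A$ is derivable, then it has a small derivation.
\end{lemma}

\begin{proof}
Take any derivation, and a variable $\star$ that occurs nowhere in it. Let $S$
consist of
\begin{enumerate}[(a)]
\item the sizes of the subformulas of $A$ and of the types in $\Gamma$, and
\item for each instance of Abs or Appl, the size of the arrow type that it
introduces or eliminates.
\end{enumerate}
There is one instance of Abs or Appl for each abstraction or application in $t$,
so $\#S\le n$. Now prune every type in the derivation. By
Lemma~\ref{lem:prune}, the resulting types have size less than $N$, and by (a)
the conclusion is unchanged. We check the rules, writing $\Delta$ for the
current environment.
\begin{itemize}
\item Instances of Var remain correct. So do those of Abs and Appl, since (b)
gives $\pr{B\To C}=\pr B\To\pr C$ for the arrow type concerned.
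\item An instance of $\forall$I now leads from $\pr B$ to $\pr{\forall X.B}$,
and $X\notin\FV(\pr\Delta)$ by Lemma~\ref{lem:prune}.i. If the quantifier is
kept, this is an instance of $\forall$I. If it is dropped, premise and
conclusion coincide.
\item An instance of $\forall$E now leads from $\pr{\forall X.B}$ to
$\pr B[Y/X]$, by Lemma~\ref{lem:prune}.ii. If the quantifier is kept, this is an
instance of $\forall$E. If it is dropped, then $X\notin\FV(\pr B)$, and again
premise and conclusion coincide.
\end{itemize}
Deleting the repeated judgements leaves a small derivation.
\end{proof}

\begin{theorem}\label{thm:tc}
(TC) is decidable for Curry-style $\Fat$, in nondeterministic exponential time.
\end{theorem}

\begin{proof}
Suppose that $\Gamma\vdash t:A$ is derivable. By Lemma~\ref{lem:small} we can
take a small derivation with as few judgements as possible.

In this derivation no $\forall$I is directly followed by a $\forall$E.
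Otherwise these two rules would lead from $\Delta\vdash u:B$ to
$\Delta\vdash u:B[Y/X]$, with $X\notin\FV(\Delta)$. Substitute $Y$ for $X$
throughout the derivation of $\Delta\vdash u:B$, first renaming the variables
generalized inside it to fresh ones. This derives $\Delta\vdash u:B[Y/X]$ with
types of the same sizes and two judgements fewer, contradicting minimality.

So the derivation consists of one instance of Var, Abs or Appl for each node of
$t$, each followed by a run of $\forall$E and then a run of $\forall$I. A step
of the first run lowers the size of the type by one, and a step of the second
raises it by one. Each run thus has fewer than $N$ steps, and there are at most
$2nN$ judgements in all. Each judgement consists of a subterm of $t$ and at most
$n+1$ types of size less than $N$.

The derivation therefore has $2^{O(n)}$ symbols. After renaming the variables
that do not occur in the input, we may assume that they come from a fixed list
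of length $2^{O(n)}$. It remains to guess a derivation of this size and to check
it rule by rule.
\end{proof}

Typability follows by the usual reduction, which is also the one used in
\cite{PT}.

\begin{corollary}
(T) is decidable for Curry-style $\Fat$.
\end{corollary}

\begin{proof}
If $\Gamma\vdash t:B$, then $\Gamma\vdash(\lambda xy.y)t:X\To X$. Conversely,
every derivation of the latter judgement contains an instance of Appl with a
premise of the form $\Gamma\vdash t:B$.
\end{proof}

\begin{remark}
Vacuous quantifiers cannot all be erased, since they affect derivability: a
variable of type $(\forall X.Y)\To Y$ does not have type $Y\To Y$. This is why
pruning keeps those whose size is in $S$.
\end{remark}

\begin{remark}
Types of exponential size cannot be avoided. Consider a derivation for
$(\lambda x.x)\cdots(\lambda x.x)$, with $k$ copies of the identity. Erase its
quantifiers and identify all type variables. The types $\tau_j$ of the copies
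then satisfy $\tau_j=\tau_{j+1}\To\tau_{j+1}$ for $j<k$, so $\tau_1$ has at
least $2^k$ leaves.
\end{remark}

\section{Type Inhabitation}\label{sec:ti}

This section prepares for the undecidability of (CE). We start from the
following classical result.

\begin{theorem}[Tarski \cite{Tarski}; see also \cite{MR}]\label{thm:tarski}
The set of first-order sentences in the language $\{\le\}$ that hold in all
nonempty posets is undecidable.
\end{theorem}

Equality is definable from $\le$ in a poset. So we may take formulas to be built
from atoms $\alpha_i\le\alpha_j$ by $\bot,\To,\forall$, with the other
connectives as classical abbreviations. Fix distinct type variables
$Q,X_1,X_2,\dots$, write $\neg A$ for $A\To Q$, and translate formulas into
types by
\[
\tr{\alpha_i\le\alpha_j}=\neg\neg(X_i\To X_j),\qquad
\tr\bot=Q,\qquad
\tr{\chi\To\theta}=\tr\chi\To\tr\theta,\qquad
\tr{\forall\alpha_i.\chi}=\forall X_i.\tr\chi.
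\]

\begin{lemma}\label{lem:neg}
If $\psi$ is classically valid, then $\tr\psi$ is inhabited in $\Fat$.
\end{lemma}

\begin{proof}
This is the standard argument for the negative translation \cite{TvD}. Classical
natural deduction consists of the rules for $\To$ and $\forall$ together with
double negation elimination. The former translate into rules of $\Fat$, because
the only first-order terms are variables. The latter is given by terms
$d_\chi:\neg\neg\tr\chi\To\tr\chi$, defined by induction on $\chi$:
\begin{align*}
d_\bot&=\lambda k.k(\lambda x.x),&
d_{\chi\To\theta}&=\lambda kx.d_\theta(\lambda c.k(\lambda f.c(fx))),\\
d_{\alpha_i\le\alpha_j}&=\lambda kx.k(\lambda f.fx),&
d_{\forall\alpha_i.\theta}&=\lambda k.\Lambda X_i.d_\theta(\lambda c.k(\lambda f.c(fX_i))).
\qedhere
\end{align*}
\end{proof}

For the converse we use a poset $P$ both as a Kripke frame and as the range of
the quantifiers. For $p\in P$ and a map $\rho$ from type variables to $P$, let
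\begin{align*}
p\Vdash_\rho X&\iff p\le\rho(X),\\
p\Vdash_\rho A\To B&\iff\text{for all }p'\le p,\ p'\Vdash_\rho A\text{ implies }p'\Vdash_\rho B,\\
p\Vdash_\rho\forall X.A&\iff p\Vdash_{\rho[X\mapsto a]}A\text{ for all }a\in P.
\end{align*}
Forcing is preserved downwards. By induction on derivations it is also
\emph{sound}: if $\Gamma\vdash t:A$ and $p$ forces the types in $\Gamma$, then
$p$ forces $A$. The case of $\forall$E holds because $p\Vdash_\rho A[Y/X]$ iff
$p\Vdash_{\rho[X\mapsto\rho(Y)]}A$. We say that a closed type $A$ is
\emph{refutable} if $1\nVdash A$ in some poset with a greatest element $1$.

\begin{lemma}\label{lem:truth}
Suppose that $P$ has a greatest element $1$, that $P\setminus\{1\}$ has a
greatest element $q$, and that $\rho(Q)=q$. Then $1\Vdash_\rho\tr\chi$ iff
$\chi$ is true in $P$ under the assignment $\alpha_i\mapsto\rho(X_i)$.
\end{lemma}

\begin{proof}
Every $p\neq1$ forces $Q$. Hence it forces every type whose rightmost leaf is a
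free occurrence of $Q$, and in particular every $\tr\theta$. It follows that if
$C$ is a type of this kind, then $1$ forces $B\To C$ iff $1\Vdash_\rho B$
implies $1\Vdash_\rho C$. Moreover $1$ does not force $Q$.

We argue by induction on $\chi$. The observations above settle the cases of
$\bot$ and $\To$, and the case of $\forall$ is immediate. They also show that
$1$ forces $\neg\neg(X_i\To X_j)$ iff it forces $X_i\To X_j$. This says that
every element below $\rho(X_i)$ is below $\rho(X_j)$, that is,
$\rho(X_i)\le\rho(X_j)$.
\end{proof}

\begin{proposition}\label{prop:enc}
From a sentence $\varphi$ one can compute a closed type $A_\varphi$ that is
inhabited in $\Fat$ if $\varphi$ holds in all nonempty posets, and is refutable
otherwise.
\end{proposition}

\begin{proof}
Write $\alpha<\beta$ for ``$\alpha\le\beta$ and not $\beta\le\alpha$'', and let
$U(\alpha)$ be $\exists\beta\,\exists\gamma\,(\alpha<\beta\wedge\beta<\gamma)$.
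Let $\varphi^U$ be $\varphi$ with its quantifiers relativized to $U$, and put
\[
\psi\;=\;\big(\text{``$\le$ is reflexive and transitive''}\wedge\exists\alpha\,U(\alpha)\big)\To\varphi^U,
\qquad A_\varphi=\forall Q.\tr\psi.
\]
If $\varphi$ holds in all nonempty posets, then it holds in all nonempty
preorders, since a preorder and its quotient poset satisfy the same
equality-free sentences. So $\psi$ is valid, and $A_\varphi$ is inhabited by
Lemma~\ref{lem:neg}.

If $\varphi$ fails in a nonempty poset $P_0$, form $P$ by adding two elements
$q<1$ above all of $P_0$. In $P$ the formula $U$ defines exactly $P_0$, so
$\psi$ is false in $P$. Lemma~\ref{lem:truth} then gives $1\nVdash A_\varphi$.
\end{proof}

A refutable type is uninhabited, by soundness. Thus we recover the
undecidability of (TI) for $\Fat$ \cite{Protin}.

\section{Contextual Equivalence is Undecidable}\label{sec:ce}

Let $\Bool=\forall X.X\To X\To X$, with its usual inhabitants $\mathbf t$ and
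$\mathbf f$, and let $\Nat=\forall X.(X\To X)\To X\To X$.

\begin{definition}
Let $u,v$ be closed terms of type $B$ in $\Fat$, and let $O\in\{\Bool,\Nat\}$.
We write $u\simeq_Ov$ if $\Ctx[u]=_{\beta\eta}\Ctx[v]$ for every context
$\Ctx[\ ]$ such that $h:B\vdash\Ctx[h]:O$ in $\Fat$.
\end{definition}

For a closed type $A$, consider the constant functions
$u_A=\lambda x^A.\mathbf t$ and $v_A=\lambda x^A.\mathbf f$ of type
$A\To\Bool$. A context can tell them apart only by producing an argument for
them.

\begin{lemma}\label{lem:ctx}
Let $O\in\{\Bool,\Nat\}$.
\begin{enumerate}[i.]
\item If $A$ is inhabited, then $u_A\not\simeq_Ov_A$.
\item If $A$ is refutable, then $u_A\simeq_Ov_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i., let $\vdash a:A$. The context $[\ ]\,a$ yields $\mathbf t$ and
$\mathbf f$. The context $\Lambda Z.\lambda s^{Z\To Z}x^Z.[\ ]\,a\,Z\,(sx)\,x$
yields the numerals $1$ and $0$.

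For ii., take a context $\Ctx[\ ]$, a fresh type variable $Z$, and the
environment
\[
\Theta=\{h:A\To\Bool,\ s:Z\To Z,\ x:Z,\ y:Z\}.
\]
In a poset that refutes $A$, send every type variable to $1$. Every element then
forces $Z$, and also the inhabited type $\Bool$. So $1$ forces all types in
$\Theta$. By soundness, no term has type $A$ in $\Theta$.

It follows by induction that $h$ does not occur in any $\beta$-normal term $w$
with $\Theta\vdash w:Z$. Indeed, the type of $w$ is atomic, so $w$ is a variable
followed by arguments. The head cannot be $h$, whose first argument would have
type $A$ in $\Theta$. So $w$ is $x$, $y$ or $sw'$, where $w'$ is again normal of
type $Z$.

If $O=\Bool$, let $w$ be the $\beta$-normal form of $\Ctx[h]\,Z\,x\,y$. Since
$h$ does not occur in $w$, substituting for $h$ gives
$\Ctx[u_A]\,Z\,x\,y=_\beta w=_\beta\Ctx[v_A]\,Z\,x\,y$. Abstracting $y,x,Z$ and
applying $\eta$, we obtain $\Ctx[u_A]=_{\beta\eta}\Ctx[v_A]$. If $O=\Nat$, argue
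in the same way with $\Ctx[h]\,Z\,s\,x$.
\end{proof}

The lemma also holds in Curry-style. Every well-typed Curry-style context is the
erasure of a Church-style one, erasure preserves $\beta\eta$-equality, and the
values obtained in part i.\ remain distinct after erasure.

\begin{theorem}\label{thm:ce}
Neither $\simeq_\Bool$ nor $\simeq_\Nat$ is decidable in $\Fat$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:enc} and Lemma~\ref{lem:ctx}, a sentence $\varphi$
holds in all nonempty posets iff $u_{A_\varphi}\not\simeq_Ov_{A_\varphi}$. Apply
Theorem~\ref{thm:tarski}.
\end{proof}

\section{Conclusion}

\subparagraph*{Related works}
The decidability of (TC) and (T) and the undecidability of (CE) are due to
Pistone and Tranchini \cite{PT}. We know of no other proof that (TC) is
decidable. Protin and Ferreira \cite{PF} decide typability when the environment
is also unknown, and study type inference for terms with explicit type
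abstractions and applications. Both papers use the fact that atomic
instantiation preserves the shape of a type, and both exploit it through
unification. We use only the preservation of size.

The idea of discarding the parts of formulas that a proof never inspects comes
from work on the lengths of proofs, starting with Parikh \cite{Parikh}.
Kraj\'\i\v cek and Pudl\'ak \cite{KP} bound the size of a proof in terms of its
number of lines, in particular for logic without function symbols. Such a bound
does not settle (TC) by itself, because a Curry-style term does not reveal how
many quantifier steps its derivation has. In Lemma~\ref{lem:small} these steps
contribute nothing to $S$, so the types can be bounded first and the number of
steps afterwards. Removing vacuous quantifiers and placing $\forall$E before
$\forall$I are familiar devices for System F; see \cite{Wells}. What we add is
the pruning by a set of sizes, which handles arrows and quantifiers in a single
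pass.

The idea of reducing inhabitation to (CE) is from \cite{PT}. That proof starts
from the encoding of first-order logic in \cite{SU}, extends $\Fat$ with
constants, and classifies the normal contexts by four mutually recursive
grammars, with a fifth for $\Nat$. Using constant functions reduces this
classification to the short induction in Lemma~\ref{lem:ctx}. The encoding in
Section~\ref{sec:ti} combines the Kolmogorov--G\"odel--Gentzen translation with
a variant of Kripke's simulation of a binary predicate by monadic ones
\cite{Kripke}. See \cite{RS} for related results on intuitionistic logic with
one monadic predicate.

\subparagraph*{Future work}
The exhaustive search of Theorem~\ref{thm:tc} is not meant as a practical
algorithm, and we do not know whether the $\mathsf{NEXPTIME}$ bound is optimal.
Large types are sometimes necessary, but a representation with sharing might
give a better bound.

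\begin{thebibliography}{99}

\bibitem{FF}
F.~Ferreira and G.~Ferreira.
Atomic polymorphism.
\emph{Journal of Symbolic Logic}, 78(1):260--274, 2013.

\bibitem{FS}
K.~Fujita and A.~Schubert.
The undecidability of type related problems in the type-free style System F with
finitely stratified polymorphic types.
\emph{Information and Computation}, 218:69--87, 2012.

\bibitem{GLT}
J.-Y.~Girard, Y.~Lafont and P.~Taylor.
\emph{Proofs and Types}.
Cambridge University Press, 1989.

\bibitem{KP}
J.~Kraj\'\i\v cek and P.~Pudl\'ak.
The number of proof lines and the size of proofs in first order logic.
\emph{Archive for Mathematical Logic}, 27:69--84, 1988.

\bibitem{Kripke}
S.~A.~Kripke.
The undecidability of monadic modal quantification theory.
\emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik},
8:113--116, 1962.

\bibitem{MR}
A.~B.~Manaster and J.~G.~Rosenstein.
Two-dimensional partial orderings: undecidability.
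\emph{Journal of Symbolic Logic}, 45(1), 1980.

\bibitem{Parikh}
R.~Parikh.
Some results on the length of proofs.
\emph{Transactions of the American Mathematical Society}, 177:29--36, 1973.

\bibitem{PT}
P.~Pistone and L.~Tranchini.
What's decidable about (atomic) polymorphism?
In \emph{FSCD 2021}, LIPIcs 195, 27:1--27:23, 2021.
Extended version: arXiv:2105.00748.

\bibitem{Protin}
M.~C.~Protin.
Type inhabitation of atomic polymorphism is undecidable.
\emph{Journal of Logic and Computation}, 31(2), 2021.

\bibitem{PF}
M.~C.~Protin and G.~Ferreira.
Typability and type inference in atomic polymorphism.
\emph{Logical Methods in Computer Science}, 18(3):22:1--22:22, 2022.

\bibitem{RS}
M.~Rybakov and D.~Shkatov.
Undecidability of first-order modal and intuitionistic logics with two variables
and one monadic predicate letter.
\emph{Studia Logica}, 107:695--717, 2019.

\bibitem{SU}
M.~H.~S{\o}rensen and P.~Urzyczyn.
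\emph{Lectures on the Curry--Howard Isomorphism}.
Elsevier, 2006.

\bibitem{Tarski}
A.~Tarski.
Undecidability of the theories of lattices and projective geometries.
\emph{Journal of Symbolic Logic}, 14:77--78, 1949.

\bibitem{TvD}
A.~S.~Troelstra and D.~van Dalen.
\emph{Constructivism in Mathematics}, volume~I.
North-Holland, 1988.

\bibitem{Wells}
J.~B.~Wells.
Typability and type checking in System F are equivalent and undecidable.
\emph{Annals of Pure and Applied Logic}, 98:111--156, 1999.

\end{thebibliography}

\end{document}
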